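\documentclass[a4paper,11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\He}{\mathcal{H}}
\newcommand{\Hea}{\mathcal{H}_{\mathrm{aff}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tW}{\widetilde{W}}
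\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Simple Hecke modules in the homotopy category]{The classification of simple pro-$p$ Iwahori-Hecke modules in the homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\He$ be the pro-$p$ Iwahori-Hecke algebra of a split reductive group over a non-archimedean local field of residue characteristic $p$, with coefficients in an algebraically closed field of characteristic $p$. We classify all simple $\He$-modules up to isomorphism in the Gorenstein homotopy category $\Ho(\He)$, with no restriction on the root system or on $p$. Distinct supersingular modules of infinite projective dimension can become isomorphic only when the root system is $A_2$, $C_2$ or $C_3$ times a power of $A_1$, and we list the coincidences. At primes dividing the torsion of the fundamental group, we determine the simple modules of finite projective dimension and a further family of isomorphisms between generalised Steinberg modules.
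\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Fix a non-archimedean local field $\mathfrak F$ with residue field $\Fq$ of characteristic $p$, and an algebraically closed field $k$ of characteristic $p$. We consider a split connected reductive group $G$ over $\mathfrak F$ and its pro-$p$ Iwahori-Hecke algebra $\He$ over $k$. Ollivier and Schneider \cite{OS} proved that $\He$ is Gorenstein. By Hovey \cite{Hov}, killing the modules of finite projective dimension therefore produces a triangulated category $\Ho(\He)$. Dupr\'e and Kohlhaase \cite{DK} related this category to the smooth mod-$p$ representations of $G$. Their work raises two questions: which simple $\He$-modules vanish in $\Ho(\He)$, and which of the others become isomorphic?

Let $\Omega$ be the fundamental group of $G$. Koziol \cite{Koz} answered the first question for supersingular modules, and for all simple modules when $p\nmid|\Omega_\tor|$. The second question is the main subject of Dupr\'e's paper \cite{Dup}. He answered it for supersingular modules when $G$ is semisimple and simply connected, or a product of general linear groups and a torus, and he found non-trivial isomorphisms for $\mathrm{GL}_3$ and $\mathrm{PGL}_3$. For other groups his Theorem 2(ii) separates supersingular modules under two extra hypotheses. One excludes certain pairs of characters in rank two, and the other asks for a face of the chamber with a large stabiliser. For non-supersingular modules he obtained a necessary condition when $p\nmid|\Omega_\tor|$. More recently he studied the whole category $\Ho(\He)$ for $\mathrm{GL}_2$, $\mathrm{SL}_2$ and $\mathrm{PGL}_2$ \cite{Dup26}.

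We answer both questions for every split group, every prime and every simple module.

\subsection{Main results}
By Abe's classification, the simple $\He$-modules are the modules $I(P,\n,Q)$. Here $P$ is a standard parabolic subgroup with Levi subgroup $M$, $\n$ is a simple supersingular $\He_M$-module, and $P\subseteq Q\subseteq P(\n)$. The simple roots of $P(\n)$ are those of $M$ together with a set $\Pi_\n$ orthogonal to them, and $\n$ extends to a simple module $e(\n)$ for the Levi subgroup of $P(\n)$; see \S\ref{ss:simple}. Let $X_*$ be the cocharacter lattice. For a set $\Theta$ of simple roots, put
\[
\Gamma(\Theta):=\text{the $p$-primary part of }(X_*\cap\Q\Theta^\vee)/\Z\Theta^\vee .
\]
This is a subgroup of $\Omega_\tor$. Our first result removes the hypothesis on $p$ from Koziol's classification.

\begin{thmx}\label{thm:zero}
The module $I(P,\n,Q)$ has finite projective dimension if and only if $\n$ has finite projective dimension and $\Gamma(\Pi_\n)=0$.
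\end{thmx}

The condition on $\n$ is explicit \cite[Theorem 7.7]{Koz}: the root system of $M$ is a possibly empty product of $A_1$'s, and $\alpha^\vee(\Fq^\times)$ acts trivially on $\n$ for each root $\alpha$ of $M$.

To describe the isomorphisms we need some notation, which is recalled in \S\ref{ss:hecke}. Let $S$ be the affine Dynkin diagram. A character $\chi$ of the affine subalgebra $\Hea$ is a pair $(J,\xi)$, where $\xi$ is a character of $T(\Fq)$ and $J$ is a subset of a certain set $S_\xi\subseteq S$. A simple module containing $\chi$ has the form $\m(\chi,V)$, where $V$ is an irreducible representation of the stabiliser $\tO_\chi$. We call $\chi$ and $\m(\chi,V)$ \emph{basic} if $J$ contains no component of $S$. Simple supersingular modules are basic, and so are the modules $e(\n)$.

We say that a basic character $(J,\xi)$ is \emph{special at} a component $S_1$ of $S$ if $S_\xi=S$ and $S_1$ is the only component of rank at least two which meets $J$. In that case, let $\Omega^1\leq\Omega$ be the stabiliser of $J\setminus S_1$, and let $\Omega^0\leq\Omega^1$ be the subgroup acting trivially on $S_1$. Then $\Omega^0\leq\Omega_\chi\leq\Omega^1$, and $V$ is one-dimensional. Recall that the affine diagrams of types $C_2=B_2$ and $C_3$ are paths with three and four nodes.

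\begin{defn*}
Two basic simple modules form an \emph{exceptional pair} if they can be written as $\m(\chi,V)$ and $\m(\chi',V')$, with $\chi=(J,\xi)$ and $\chi'=(J',\xi)$, so that the following hold.
\begin{itemize}
\item[(E1)] $\chi$ and $\chi'$ are special at the same component $S_1$, and $J\setminus S_1=J'\setminus S_1$.
\item[(E2)] $\Omega^1\neq\Omega^0$, and $S_1$ is
\begin{itemize}
\item of type $A_2$; or
\item of type $C_2$, with its middle node in both or neither of $J$ and $J'$; or
\item of type $C_3$, with $J=J'$ and $J\cap S_1$ equal to either the two end nodes or the two inner nodes.
\end{itemize}
\item[(E3)] $V$ and $V'$ have isomorphic restrictions to $\tO^0$.
\item[(E4)] Neither $\Omega_\chi$ nor $\Omega_{\chi'}$ has an element of order $p$.
\end{itemize}
\end{defn*}

\begin{thmx}\label{thm:basic}
Let $\m$ and $\m'$ be non-isomorphic simple supersingular $\He$-modules, or more generally non-isomorphic basic simple modules, of infinite projective dimension. Then $\m\cong\m'$ in $\Ho(\He)$ if and only if they form an exceptional pair.
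\end{thmx}

In particular, $\Ho(\He)$ separates the simple supersingular modules of infinite projective dimension unless the root system is $X\times A_1\times\cdots\times A_1$ with $X\in\{A_2,C_2,C_3\}$. The pairs of type $A_2$ generalise those of \cite{Dup}. Those of types $C_2$ and $C_3$ are new, and occur for $\mathrm{GSp}_4$ and, when $p\neq2$, for $\mathrm{GSp}_6$. They show that neither hypothesis of \cite[Theorem 2(ii)]{Dup} can be dropped.

The full classification is as follows.

\begin{thmx}\label{thm:all}
Let $\m=I(P,\n,Q)$ and $\m'=I(P',\n',Q')$ be non-isomorphic simple $\He$-modules of infinite projective dimension, and let $D$ be the symmetric difference of $\Pi_Q$ and $\Pi_{Q'}$. Then $\m\cong\m'$ in $\Ho(\He)$ if and only if $P=P'$, $P(\n)=P(\n')$ and one of the following holds:
\begin{itemize}
\item[(a)] $Q=Q'$, and $e(\n)$, $e(\n')$ form an exceptional pair for the Levi subgroup of $P(\n)$;
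\item[(b)] $\n\cong\n'$ has finite projective dimension, $\Gamma(\Pi_\n\setminus\{\alpha\})=0$ for all $\alpha\in D$, and either $|D|$ is even or $|\Gamma(\Pi_\n)|=2$.
\end{itemize}
\end{thmx}

If $p\nmid|\Omega_\tor|$ then (E4) is automatic and (b) does not occur. We also show that the hypotheses of \cite[Theorem 1(ii)]{Dup} are necessary when $q>3$, and that restriction to the faces of the chamber is not faithful on $\Ho(\Hea)$, contrary to a suggestion in \cite[Remark 5.18]{Dup}.

Our proofs build on earlier methods. Studying a morphism through its restrictions to faces, together with the action of $\Omega$, is the method of \cite[\S5]{Dup}, which in turn draws on \cite{Koz}. Our reduction to the modules $e(\n)$ parallels Abe's reduction for Ext groups \cite[\S3]{AbeExt}. We add two main ingredients. The first is a splitting of the Ollivier-Schneider resolution in $\Ho(\He)$, indexed by the connected components of the set of faces where a character is not projective. The second is a Tate cohomology argument which recovers a basic module whenever $\Omega_\chi$ has $p$-torsion.

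\subsection{Organisation of the paper}
Section 2 collects the results that we quote. Section 3 reduces the classification to basic modules, and Section 4 treats those and proves Theorem \ref{thm:basic}. Section 5 contains the proofs of Theorems \ref{thm:zero} and \ref{thm:all}, examples, and the two complements.

\subsection{Notation and conventions}
Modules are right modules, and simple $\He$-modules are finite dimensional \cite[Lemma 6.9]{OS}. We write $[-,-]$ for morphisms in a homotopy category and $\Sigma$ for the shift. Objects attached to a standard Levi or parabolic subgroup carry it as a subscript.

\section{Reminders on Hecke modules and the homotopy category}

\subsection{Hecke algebras and characters}\label{ss:hecke}
We follow \cite[\S\S2.1--2.2, 5.1]{Dup}. Fix a split maximal torus $T$, with root system $\Phi$ and basis $\Pi$, and the corresponding chamber $C$. The extended affine Weyl group is $W=W_{\mathrm{aff}}\rtimes\Omega$, where $\Omega\cong X_*/\Z\Phi^\vee$. The set $S$ of simple affine reflections is the disjoint union of its components $S_i$, and $S_i$ has rank $|S_i|-1$. The group $\Omega$ preserves each $S_i$. It acts through rotations in type $A_n$, through the reversal of the path in type $C_n$, and trivially in type $G_2$ \cite[\S1.8]{IM}. The class of $\lambda\in X_*$ swaps the two nodes of a component of type $A_1$ with root $\alpha$ exactly when $\langle\alpha,\lambda\rangle$ is odd.

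The algebra $\He$ has a basis $(T_w)$ indexed by an extension $\tW$ of $W$ by $T(\Fq)$. A tilde denotes a preimage in $\tW$, and we view $\tO$ as a subgroup of $\He^\times$. The subalgebra $\Hea$ is spanned by the $T_w$ with $w\in\tW_{\mathrm{aff}}$. For $\Omega'\leq\Omega$, let $\He_{\Omega'}$ be the subalgebra generated by $\Hea$ and $\tO'$. Then $\He$ is free over $\He_{\Omega'}$ on both sides.

A subset $K\subseteq S$ is of \emph{finite type} if it contains no $S_i$. The map $F\mapsto S_F$ is an order-reversing bijection from the faces of $\overline C$ to such subsets. For $K=S_F$, let $\He_K=\He_F$ be the span of the $T_w$ with $w$ above the finite group $W_K=\langle K\rangle$. This algebra is self-injective. The algebras $\He$, $\Hea$, and $\He_{K'}$ for $K'\supseteq K$, are free over it on both sides.

Each $s\in S$ has a coroot $\alpha_s^\vee$ and a standard lift $\hat s\in\tW$. For a character $\xi$ of $T(\Fq)$, put $S_\xi=\{s\in S\mid \xi\circ\alpha_s^\vee=1\}$. The characters of $\Hea$ are the pairs $\chi=(J,\xi)$ with $J\subseteq S_\xi$, where $\chi(T_t)=\xi(t)$, and $\chi(T_{\hat s})$ is $-1$ for $s\in J$ and $0$ otherwise. We say that $\chi$ is \emph{supersingular on $S_i$} unless $S_i\subseteq S_\xi$ and $J\cap S_i\in\{\emptyset,S_i\}$. An element $\omega\in\tO$ acts by $\chi^\omega(h)=\chi(\omega h\omega^{-1})$ and $K^\omega=\omega^{-1}K\omega$. Since $\Omega$ is abelian, conjugate characters have the same stabiliser $\Omega_\chi$. We put $\He_\chi=\He_{\Omega_\chi}$.

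Suppose that a simple module $\m$ contains $\chi$. Then $\m=\bigoplus_\psi\m_\psi$ is the sum of its $\Hea$-eigenspaces, and $\psi$ runs over the orbit of $\chi$. Moreover $V=\m_\chi$ is an irreducible representation of $\tO_\chi$, and
\[
\m\cong\m(\chi,V):=(\chi\otimes V)\otimes_{\He_\chi}\He .
\]
The simple supersingular modules are the $\m(\chi,V)$ with $\chi$ supersingular on every component \cite{Oll}, \cite[Theorem 6.18]{Vig}.

An \emph{obstruction} of $\chi=(J,\xi)$ is a subset of finite type of one of the following forms:
\begin{itemize}
\item $\{s\}$, with $s\notin S_\xi$;
\item $\{s,t\}\subseteq S_\xi$, with $s,t$ adjacent, $s\in J$ and $t\notin J$.
\end{itemize}
A basic character is special at $S_1$ if and only if $S_\xi=S$ and it has obstructions, all lying in $S_1$. Let $\U_\chi$ be the poset of subsets of finite type which contain an obstruction. The next result comes from work of Norton \cite{Nor} and Koziol.

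\begin{lem}[{\cite[Lemma 5.12]{Dup}}]\label{lem:proj}
The restriction $\chi|_{\He_K}$ is non-projective if and only if $K\in\U_\chi$.
\end{lem}

We record two elementary facts. For the first, compare \cite[Lemma 3.4]{Koz}.

\begin{lem}\label{lem:tame}
If $\Omega'\leq\Omega$ has no $p$-torsion, then an $\He_{\Omega'}$-module of finite projective dimension over $\Hea$ has finite projective dimension over $\He_{\Omega'}$.
\end{lem}

\begin{proof}
The group $\Omega'$ has finite cohomological dimension over $k$, and there is a spectral sequence $H^a(\Omega',\Ext^b_{\Hea}(-,-))\Rightarrow\Ext^{a+b}_{\He_{\Omega'}}(-,-)$.
\end{proof}

\begin{lem}\label{lem:abelian}
If $S_\xi=S$ then $[\tO,\tO]\subseteq\ker\xi$. In particular $\tO$ fixes $\xi$, and for $\chi=(J,\xi)$ every $V$ as above is a character which is invariant under conjugation by $\tO$.
\end{lem}

\begin{proof}
Let $N\leq\tW$ be the image of the analogue of $\tW$ for the simply connected cover of the derived group. It is normal, and together with the image of $T$ it generates $\tW$. So $\tW/N$ is abelian, and $[\tO,\tO]\subseteq N\cap T(\Fq)$. The latter group is generated by the $\alpha_s^\vee(\Fq^\times)$.
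\end{proof}

\subsection{The homotopy category}
The category $\Ho(\He)$ is obtained from $\Mod(\He)$ by inverting the epimorphisms whose kernel, and the monomorphisms whose cokernel, has finite projective dimension. Short exact sequences give distinguished triangles, and a module is zero in $\Ho(\He)$ exactly when it has finite projective dimension. Every morphism $\m\to\m'$ is a fraction $\m\twoheadleftarrow X\to\m'$ in which the surjection has kernel of finite projective dimension \cite[\S2.4]{Dup}.

If $R\subseteq\He$ is a finite dimensional self-injective subalgebra over which $\He$ is free, then restriction induces a triangulated functor from $\Ho(\He)$ to the stable module category $\Ho(R)$. It is right adjoint to induction \cite[Lemma 2.13]{Dup}.

Finally, the full subcategory of $\Ho(\He)$ on the finitely generated modules is equivalent to their bounded derived category modulo perfect complexes \cite[Theorem 4.4.1]{Buc}. We may thus regard bounded complexes of finitely generated modules as objects of $\Ho(\He)$.

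\subsection{Parabolic induction and simple modules}\label{ss:simple}
For a standard Levi subgroup $M$, write $\Ind_M$ for the parabolic induction functor $\Mod(\He_M)\to\Mod(\He)$. It is exact and transitive, with left adjoint $\Lc_M$ and right adjoint $\Rc_M$. These three functors induce an adjoint triple of triangulated functors on homotopy categories, which we denote by the same symbols. There $\Ind_M$ is fully faithful \cite[Proposition 3.11]{Dup}.

Let $P$ be a standard parabolic subgroup with Levi subgroup $M$, and let $\n$ be a simple supersingular $\He_M$-module. The set $\Pi_\n$ consists of the $\alpha\in\Pi$ orthogonal to $\Pi_M$ for which $\alpha^\vee(\mathfrak F^\times)$ acts trivially on $\n$. Let $P(\n)$ have simple roots $\Pi(\n)=\Pi_M\sqcup\Pi_\n$ and Levi subgroup $L$. The triples $(P,\n,Q)$ with $P\subseteq Q\subseteq P(\n)$, with $\n$ taken up to isomorphism, parametrise the simple modules $I(P,\n,Q)$ \cite[Theorem 4.22]{Abe}, \cite[Corollary 4.30]{AHV}. For a standard Levi subgroup $M'\supseteq M$, let $I_{M'}(P,\n,Q)$ be the simple $\He_{M'}$-module attached to $(P\cap M',\n,Q\cap M')$. We use the following facts.

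\begin{itemize}
\item[(P1)] We have $I(P,\n,Q)=\Ind_L I_L(P,\n,Q)$. The module $\Ind_M\n$ has length $2^{|\Pi_\n|}$, and its composition factors are the $I(P,\n,Q)$. See \cite[Corollary 4.26]{Abe} and \cite[\S5]{Koz}, and \cite[\S4]{AHV} for the passage from coinduction to induction.
\item[(P2)] Let $P'$ be a standard parabolic subgroup with Levi subgroup $M'$. Both for modules and in the homotopy category,
\begin{align*}
\Lc_{M'}I(P,\n,Q)&\cong\begin{cases}I_{M'}(P,\n,Q)&\text{if $P\subseteq P'$ and $\Pi(\n)\subseteq\Pi_Q\cup\Pi_{P'}$,}\\0&\text{otherwise,}\end{cases}\\
\Rc_{M'}I(P,\n,Q)&\cong\begin{cases}I_{M'}(P,\n,Q)&\text{if $Q\subseteq P'$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
This is due to Abe for modules; see \cite[Theorem 3.23 \& Proposition 3.28]{Dup}.
\item[(P3)] The affine diagram of $L$ is $S_M\sqcup S'$, where $S'$ comes from $\Pi_\n$. The module $e(\n)=I_L(P,\n,P(\n))$ has the same underlying space as $\n$. On it, $T(\Fq)$ and the $T_{\hat s}$ with $s\in S_M$ act as they do on $\n$, while $T_{\hat s}$ acts by zero for $s\in S'$. This is read off from \cite[Theorem 3.6]{AHV}: for $s\in S'$, the element $T^*_{\hat s}$ acts both as $1$ and as $T_{\hat s}+1$.
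\end{itemize}
By (P3), if $\n$ contains the character $(J,\xi)$, then $e(\n)$ contains the character of $\He_{L,\mathrm{aff}}$ given by the same pair. This character is basic, has the same obstructions, and is supersingular exactly on the components of $S_M$.

\section{Parabolic induction and reduction to basic modules}

\begin{lem}\label{lem:sameL}
If $\m=I(P,\n,Q)$ and $\m'=I(P',\n',Q')$ are isomorphic and non-zero in $\Ho(\He)$, then $P(\n)=P(\n')$.
\end{lem}

\begin{proof}
Let $L'$ be the Levi subgroup of $P(\n')$. By (P1) and full faithfulness, $\Lc_{L'}\m'$ and $\Rc_{L'}\m'$ are non-zero in $\Ho(\He_{L'})$. So the same holds for $\m$, and (P2) gives $\Pi(\n)\subseteq\Pi_Q\cup\Pi(\n')$ and $\Pi_Q\subseteq\Pi(\n')$. Thus $\Pi(\n)\subseteq\Pi(\n')$, and we conclude by symmetry.
\end{proof}

By (P1) and full faithfulness, it is therefore enough to treat triples with $P(\n)=G$. We assume this for the rest of the section. For $\alpha\in\Pi_\n$, let $L_\alpha$ be the Levi subgroup with simple roots $\Pi\setminus\{\alpha\}$. If $\alpha\in\Pi_Q$, let $Q^\alpha$ have simple roots $\Pi_Q\setminus\{\alpha\}$.

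\begin{lem}\label{lem:ses}
For $\alpha\in\Pi_\n\cap\Pi_Q$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to I(P,\n,Q)\to\Ind_{L_\alpha}I_{L_\alpha}(P,\n,Q)\to I(P,\n,Q^\alpha)\to0 .
\end{equation}
\end{lem}

\begin{proof}
Put $X_Q=I_{L_\alpha}(P,\n,Q)$. By (P2), we have $\Lc_{L_\alpha}I(P,\n,Q)\cong X_Q\cong\Rc_{L_\alpha}I(P,\n,Q^\alpha)$. Adjunction gives the two maps, which are non-zero. The outer terms are non-isomorphic simple modules, so it remains to see that the middle term has length exactly two. As $Q$ varies, the $X_Q$ are the $2^{|\Pi_\n|-1}$ composition factors of the induction of $\n$ to $L_\alpha$. Each $\Ind_{L_\alpha}X_Q$ has length at least two, and these lengths add up to $2^{|\Pi_\n|}$ by (P1).
\end{proof}

\begin{prop}\label{prop:reduce}
Assume that $P(\n)=P(\n')=G$, and put $r(Q)=|\Pi\setminus\Pi_Q|$. The following hold in $\Ho(\He)$.
\begin{enumerate}
\item If $I(P,\n,Q)\cong I(P',\n',Q')$, then $\Sigma^{r(Q)}e(\n)\cong\Sigma^{r(Q')}e(\n')$.
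\item If $P=P'$ and $e(\n)\cong\Sigma^je(\n')$, then $I(P,\n,Q)\cong\Sigma^jI(P,\n',Q)$ for every $Q$.
\item $I(P,\n,Q)=0$ if and only if $e(\n)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that the Verdier quotient by a thick subcategory $\mathcal S$ is fully faithful on the right orthogonal of $\mathcal S$, and also on its left orthogonal \cite[\S4.8]{Kra}.

First let $\mathcal S$ be generated by the images of $\Ind_{M'}$ for all proper $M'$. By \eqref{eq:ses}, we have $I(P,\n,Q)\cong\Sigma^{r(Q)}e(\n)$ in the quotient, and similarly for $\n'$. By (P2) the functors $\Rc_{M'}$ kill $e(\n)$ and $e(\n')$, so these objects are right orthogonal to $\mathcal S$. This proves (i) and the forward implication in (iii).

Now let $\mathcal S$ be generated by the image of $\Ind_{L_\alpha}$. In the quotient we have $I(P,\n,Q^\alpha)\cong\Sigma I(P,\n,Q)$. By (P2) the functor $\Lc_{L_\alpha}$ kills $I(P,\n,Q^\alpha)$, so this object is left orthogonal to $\mathcal S$. The same holds for $\n'$. Hence an isomorphism as in (ii) for $Q$ gives one for $Q^\alpha$, and vanishing for $Q$ gives vanishing for $Q^\alpha$. Descending induction from $Q=G$ finishes the proof.
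\end{proof}

\section{Basic modules in the homotopy category}

In this section, $\m=\m(\chi,V)$ and $\m'=\m(\chi',V')$ are basic simple modules, and $\chi=(J,\xi)$.

\subsection{Splitting the Ollivier-Schneider resolution}
Write the cellular chain complex of $\overline C$ over $k$ as $\bigoplus_Fo_F$, where $o_F$ is the orientation line of $F$. For an $\He_{\Omega'}$-module $N$, put
\[
C_i(N)=\bigoplus_{\dim F=i}o_F\otimes_k(N\otimes_{\He_F}\Hea).
\]
The differential is the cellular boundary tensored with the natural surjections. The rule
\[
(o\otimes x\otimes h)\,\omega=o\omega\otimes x\omega\otimes\omega^{-1}h\omega\qquad(\omega\in\tO')
\]
makes $C_\bullet(N)$ a complex of $\He_{\Omega'}$-modules. This is a form of the resolution of \cite[Theorem 3.12]{OS}. Since we need its explicit differential, we include the standard proof of exactness.

\begin{lem}\label{lem:res}
The action map $C_0(N)\to N$ makes $C_\bullet(N)$ a resolution of $N$.
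\end{lem}

\begin{proof}
For $w\in W_{\mathrm{aff}}$, fix a lift $\hat w$ and let $d(w)=\{s\in S\mid\ell(sw)<\ell(w)\}$. Then $N\otimes_{\He_F}\Hea$ is the direct sum of the spaces $N\otimes T_{\hat w}$ with $d(w)\cap S_F=\emptyset$. Filter the complex by $\ell(w)$. The associated graded complex is the sum over $w$ of $N$ tensored with the relative cellular complex of $(\overline C,B_w)$, where $B_w$ is the union of the closed faces fixed by some element of $d(w)$. For $w\neq1$ the set $d(w)$ is non-empty and of finite type. So $B_w$ is a union of convex sets with a common point, and the relative complex is acyclic. For $w=1$ we get $N$ in degree zero.
\end{proof}

Take $N=\chi\otimes V$. For a connected component $c$ of the poset $\U_\chi$, let $C^c\subseteq C_\bullet(N)$ be the sum of the terms with $S_F\in c$. The differential enlarges $S_F$ and $\U_\chi$ is closed upwards, so $C^c$ is a subcomplex. It is a complex of $\He_{\Omega_c}$-modules, where $\Omega_c$ is the stabiliser of $c$ in $\Omega_\chi$.

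\begin{prop}\label{prop:split}
If $\Omega_\chi$ has no $p$-torsion, then in $\Ho(\He)$ we have
\[
\m\cong\bigoplus_{c\in\pi_0(\U_\chi)/\Omega_\chi}C^c\otimes_{\He_{\Omega_c}}\He .
\]
\end{prop}

\begin{proof}
The sum $C'$ of all the $C^c$ is an $\He_\chi$-subcomplex of $C_\bullet(N)$. The terms of the quotient are projective over $\Hea$ by Lemma \ref{lem:proj}, so they have finite projective dimension over $\He_\chi$ by Lemma \ref{lem:tame}. The functor $-\otimes_{\He_\chi}\He$ is exact and preserves projectives. Hence $\m\cong C'\otimes_{\He_\chi}\He$ in $\Ho(\He)$. Finally, $\tO_\chi$ permutes the summands $C^c$ of $C'$, and the sum over the orbit of $c$ is $C^c\otimes_{\He_{\Omega_c}}\He_\chi$.
\end{proof}

\begin{prop}\label{prop:exceptional}
The two members of an exceptional pair are isomorphic in $\Ho(\He)$.
\end{prop}

\begin{proof}
Use presentations satisfying (E1)--(E4), and let $\theta$ be the common restriction of $V$ and $V'$ to $\tO^0$. View an obstruction as an edge of $S_1$, directed from its node in $J$ to its node outside $J$. In all three types, two distinct obstructions of $\chi$ cover $S_1$. So the components of $\U_\chi$ are the sets $c_a=\{K\mid K\supseteq a\}$, one for each obstruction $a$. An element of $\Omega_\chi$ stabilising $c_a$ fixes both nodes of $a$, so it acts trivially on $S_1$. Thus $\Omega_{c_a}=\Omega^0$. By (E4) and Proposition \ref{prop:split},
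\begin{equation}\label{eq:atoms}
\m\cong\bigoplus_{a\bmod\Omega_\chi}X_a,\qquad X_a=C^{c_a}\otimes_{\He_{\Omega^0}}\He,
\end{equation}
and likewise for $\m'$. In type $C_3$ we have $\chi=\chi'$, and $C^{c_a}$ depends on $V$ only through $\theta$. This settles that case.

Suppose that $S_1$ has rank two. Every $K\in c_a$ has $K\cap S_1=a$. Hence $C^{c_a}$ depends only on the directed edge $a$ and on the data $(\xi,J\setminus S_1,\theta)$, which are the same for $\m$ and $\m'$. By Lemma \ref{lem:abelian}, any $\omega\in\tO^1$ fixes these data. So twisting $C^{c_a}$ by conjugation by $\omega$ gives the complex attached to $a^\omega$. This conjugation is an inner automorphism of $\He$, and therefore $X_a\cong X_{a^\omega}$.

In type $A_2$, the group $\Omega^1$ has two orbits on directed edges, one for each direction around the triangle. We have $\Omega_\chi=\Omega^0$, and $\chi$ has exactly one obstruction in each orbit. The same is true of $\chi'$, so \eqref{eq:atoms} gives $\m\cong\m'$.

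In type $C_2$, the two orbits consist of the edges leaving the middle node and of the edges entering it. The character $\chi$ has either one obstruction, or two which are swapped by $\Omega_\chi=\Omega^1$. So \eqref{eq:atoms} has a single term $X_a$, and $a$ leaves the middle node exactly when that node is in $J$. By (E2), we get the same object for $\m'$.
\end{proof}

\subsection{Stabilisers with $p$-torsion}

\begin{lem}\label{lem:E}
Let $E$ be a finite $p$-subgroup of $\tO_\chi$, with centraliser $Z$ in $\tO$. Then $\tO=T(\Fq)Z$, and $E$ acts trivially on $\m$.
\end{lem}

\begin{proof}
As $\Omega$ is abelian, $T(\Fq)E$ is a finite normal subgroup of $\tO$, and $E$ is a Sylow subgroup of it. By the Frattini argument, $\tO$ is the product of $T(\Fq)$ and the normaliser of $E$. The normaliser equals $Z$, because its commutators with $E$ lie in $E\cap T(\Fq)=1$.

For each eigenspace $\m_\psi$, the space of $E$-invariants is non-zero. It is stable under $T(\Fq)$, which acts by scalars, and under $Z\cap\tO_\chi$. So it is stable under $\tO_\chi$, and it equals $\m_\psi$ by irreducibility.
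\end{proof}

\begin{prop}\label{prop:wild}
Suppose that $\Omega_\chi$ has $p$-torsion. Then $\m\neq0$ in $\Ho(\He)$. If $\m'\cong\Sigma^j\m$ in $\Ho(\He)$ for some $j\in\Z$, then $\m'\cong\m$ in $\Mod(\He)$.
\end{prop}

\begin{proof}
Since $p\nmid|T(\Fq)|$, there is a subgroup $E=\langle g\rangle$ of $\tO_\chi$ of order $p$. Let $\He^E$ be its centraliser in $\He$. For an $\He$-module $N$, the Tate cohomology groups $\widehat H^i(E,N)$ are computed by the periodic complex on $N$ with differentials $g-1$ and $1+g+\dots+g^{p-1}$. So they are $\He^E$-modules, and their long exact sequences are $\He^E$-linear. They vanish when $N$ has finite projective dimension, because $\He$ is free over $k[E]$. They therefore define functors $\Ho(\He)\to\Mod(\He^E)$, with $\widehat H^0(E,\Sigma^jN)\cong\widehat H^j(E,N)$.

By Lemma \ref{lem:E}, we have $\widehat H^j(E,\m)\cong\m$ as $\He^E$-modules for every $j$. In particular $\m\neq0$ in $\Ho(\He)$. Now suppose that $\m'\cong\Sigma^j\m$, so that $\widehat H^0(E,\m')\cong\m$. If $E$ did not fix $\chi'$, it would permute the eigenspaces of $\m'$ freely, and this group would vanish. So $E$ fixes $\chi'$ and acts trivially on $\m'$. We obtain an $\He^E$-linear isomorphism $\varphi:\m'\to\m$.

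We claim that distinct basic characters $\psi_1=(J_1,\xi_1)$ and $\psi_2=(J_2,\xi_2)$ fixed by $E$ have distinct restrictions to $\Hea\cap\He^E$. The idempotent $e\in k[T(\Fq)]$ attached to $\xi_1$ lies in $\He^E$, and it separates them if $\xi_1\neq\xi_2$. Otherwise we may assume that there is some $s\in J_1\setminus J_2$. Its $E$-orbit $O$ lies in $J_1\setminus J_2$, and is of finite type because $\psi_1$ is basic. Let $w$ be the longest element of $W_O$, and put $h=eT_{\hat w}$. Then $\psi_1(h)\neq0$ and $\psi_2(h)=0$. Since $g$ fixes $w$, the element $ghg^{-1}$ is a scalar multiple of $h$. Evaluating the $E$-invariant character $\psi_1$ shows that the scalar is $1$. So $h\in\He^E$, and the claim follows.

The claim shows that $\varphi(\m'_\psi)\subseteq\m_\psi$ for every $\psi$, so $\varphi$ is $\Hea$-linear. It also commutes with $Z\subseteq\He^E$. By Lemma \ref{lem:E}, $\Hea$ and $Z$ generate $\He$.
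\end{proof}

\begin{cor}\label{cor:zero}
The module $\m$ is zero in $\Ho(\He)$ if and only if $\chi$ has no obstruction and $\Omega_\chi$ has no $p$-torsion.
\end{cor}

\begin{proof}
If $K$ is an obstruction then $\m|_{\He_K}$ is not projective, so $\m\neq0$. The rest follows from Propositions \ref{prop:split} and \ref{prop:wild}.
\end{proof}

\begin{lem}\label{lem:period}
Suppose that $\chi$ has no obstruction and that the $p$-primary torsion subgroup $\Gamma$ of $\Omega_\chi$ is cyclic and non-trivial. Then $\Sigma^j\m\cong\m$ in $\Ho(\He)$ if and only if $j$ is even or $|\Gamma|=2$.
\end{lem}

\begin{proof}
Write $\Omega_\chi=\Gamma\times\Omega'$, and inflate $k[\Gamma]$-modules to $\tO_\chi$. The exact functor
\[
U\longmapsto(\chi\otimes(V\otimes_kU))\otimes_{\He_\chi}\He
\]
sends $k$ to $\m$ and $k[\Gamma]$ to $(\chi\otimes V)\otimes_{\He_{\Omega'}}\He$. The latter has finite projective dimension by Lemmas \ref{lem:res}, \ref{lem:proj} and \ref{lem:tame}. So the exact sequence $0\to k\to k[\Gamma]\to k[\Gamma]\to k\to0$ gives $\Sigma^2\m\cong\m$. If $|\Gamma|=2$, the sequence $0\to k\to k[\Gamma]\to k\to0$ gives $\Sigma\m\cong\m$.

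Conversely, an odd period gives $\Sigma\m\cong\m$. Lift $\Gamma$ to a subgroup $E\cong\Gamma$ of $\tO_\chi$, which acts trivially on $\m$ by Lemma \ref{lem:E}. Restricting to $k[E]$ gives a stable isomorphism $(k[E]/k)^{\oplus d}\cong k^{\oplus d}$, where $d=\dim\m$. Neither side has a non-zero projective summand, so their dimensions agree and $|E|=2$.
\end{proof}

\subsection{Restriction to faces}
Let $f:\m\to\m'$ be an isomorphism in $\Ho(\He)$. The stable Hom space between two characters of $\He_K$ is $k$ if they are equal and non-projective, and is zero otherwise. So the restriction of $f$ to $\He_K$ is an $\He_K$-linear bijection
\[
f_K:\bigoplus_{\psi\,:\,K\in\U_\psi}\m_\psi\longrightarrow\bigoplus_{\psi'\,:\,K\in\U_{\psi'}}\m'_{\psi'} .
\]
Denote its components by $f_K^{\psi,\psi'}$, for $K\in\U_\psi\cap\U_{\psi'}$. They have the following properties; compare \cite[\S\S5.2--5.3]{Dup}.
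\begin{itemize}
\item[(F1)] $f_K^{\psi,\psi'}=0$ unless $\psi$ and $\psi'$ agree on $\He_K$.
\item[(F2)] $f_K^{\psi,\psi'}=f_{K'}^{\psi,\psi'}$ whenever $K\subseteq K'$ both lie in $\U_\psi\cap\U_{\psi'}$.
\item[(F3)] $f_{K^\omega}^{\psi,\psi'}(x\omega)=f_K^{\psi,\psi'}(x)\omega$ for $x\in\m_\psi$ and $\omega\in\tO_\psi\cap\tO_{\psi'}$.
\end{itemize}
Property (F1) is linearity. For the others, write $f$ as a fraction $\m\twoheadleftarrow X\xrightarrow{u}\m'$. The kernel of the surjection is projective and injective over $\He_K$. So there is an $\He_K$-linear section $\sigma$, and $u\sigma$ represents the restriction of $f$ for any such $\sigma$. A section for $K'$ is also one for $K$, which gives (F2). The map $x\mapsto\sigma(x\omega^{-1})\omega$ is a section for $K^\omega$, which gives (F3).

For supersingular characters, the next lemma is contained in \cite[Proposition 5.8]{Dup}.

\begin{lem}\label{lem:offdiag}
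Suppose that $f_K^{\psi,\psi'}\neq0$, where $\psi=(J_1,\xi_1)$ and $\psi'=(J_2,\xi_2)$ are distinct. Then $\psi$ and $\psi'$ are special at the same component $S_1$, which has rank two. Moreover $\xi_1=\xi_2$, and $J_1$ and $J_2$ differ in a single node, which lies in $S_1$.
\end{lem}

\begin{proof}
By (F1) we have $\xi_1=\xi_2$, and $K$ contains a common obstruction. By (F2) we may assume that $K$ is this obstruction. Let $S_1$ be the component containing it, and let $u$ be a node at which $J_1$ and $J_2$ differ, so that $u\in S_{\xi_1}\setminus K$. If $K\cup\{u\}$ were of finite type, then (F1) and (F2) would give $f_K^{\psi,\psi'}=0$. Hence $S_1=K\cup\{u\}$, and $u$ is unique.

If $|K|=1$, the two nodes of $S_1$ have opposite coroots, and yet exactly one of them lies in $S_{\xi_1}$. This is absurd. So $S_1$ has rank two and is contained in $S_{\xi_1}$. An obstruction $K'$ of either character outside $S_1$ would be common to both. Applying (F2) along
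\[
K\subseteq K\cup K'\supseteq K'\subseteq K'\cup\{u\}
\]
and then (F1) would again give $f_K^{\psi,\psi'}=0$. So all obstructions lie in $S_1$, and $S_{\xi_1}=S$.
\end{proof}

\begin{lem}\label{lem:connected}
Suppose that $\U_\chi$ is non-empty and that none of its connected components is stable under $\Omega_\chi$. Then $\chi$ is special at a component $S_1$. Either $S_1$ has rank two, or it has type $C_3$ and $J\cap S_1$ consists of the two end nodes or of the two inner nodes.
\end{lem}

\begin{proof}
Join two obstructions if their union is of finite type. Since $\U_\chi$ is disconnected, so is the resulting graph. Obstructions in different components of $S$ are joined, so all obstructions lie in one component $S_1$. Two of them cover $S_1$, so $|S_1|\leq4$.

Suppose that there is some $s\notin S_\xi$. Some obstruction $K$ is not joined to $\{s\}$, so $K=S_1\setminus\{s\}$. If $|K|=2$, then $S_1$ has rank two and $K\subseteq S_\xi$ is a pair of adjacent nodes. In the linear relation between the three coroots of $S_1$, all coefficients are $1$ except that of the middle node in type $G_2$. As $s$ is not such a middle node, $\alpha_s^\vee$ is an integral combination of the other two coroots. This gives $s\in S_\xi$, a contradiction.

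So $|K|=1$, and $S\setminus S_\xi=S_1$ has type $A_1$, with root $\alpha$ say. By hypothesis, some $\omega\in\Omega_\chi$ swaps the two nodes of $S_1$. Then there is $\lambda\in X_*$ with $\langle\alpha,\lambda\rangle$ odd. The image of $\omega$ in the finite Weyl group is $s_\alpha$ times a product of reflections from other components. Those reflections fix $\xi$, since $\xi$ kills their coroots. Hence $s_\alpha$ fixes $\xi$, which means that $(\xi\circ\alpha^\vee)^{\langle\alpha,\mu\rangle}=1$ for all $\mu\in X_*$. Taking $\mu=\lambda$ and $\mu=\alpha^\vee$ gives $\xi\circ\alpha^\vee=1$, again a contradiction.

Thus $S_\xi=S$, and $\chi$ is special at $S_1$. It remains to treat $|S_1|=4$. Each obstruction is then an edge, and is joined to every obstruction other than its complement. So there are exactly two obstructions, and they are disjoint. This is impossible in type $B_3$, where the diagram is a star. In type $A_3$ it forces $J\cap S_1$ to be a pair of adjacent nodes of the square. No non-trivial rotation preserves such a pair, so $\Omega_\chi$ acts trivially on $S_1$, contrary to the hypothesis. In type $C_3$ the obstructions are the two outer edges, and $J\cap S_1$ is as stated.
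\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
One direction is Proposition \ref{prop:exceptional}. For the other, let $f:\m\to\m'$ be an isomorphism in $\Ho(\He)$, where $\m$ and $\m'$ are non-isomorphic modules of infinite projective dimension. Proposition \ref{prop:wild} gives (E4). By Corollary \ref{cor:zero}, $\chi$ then has an obstruction $K$. Since $f_K$ is bijective, we may replace $(\chi',V')$ by a conjugate and assume that $f_K^{\chi,\chi'}\neq0$. Write $\chi'=(J',\xi)$.

Suppose first that $\chi$ is not special at a component of rank two. By Lemma \ref{lem:offdiag} we have $\chi'=\chi$, and all components $f_{K'}^{\chi,\psi}$ and $f_{K'}^{\psi,\chi}$ with $\psi\neq\chi$ vanish. Hence $f_{K'}^{\chi,\chi}:V\to V'$ is bijective for every $K'\in\U_\chi$. By (F2) this map depends only on the connected component $c$ of $K'$, and by (F3) it is $\tO_c$-equivariant. As $\m\not\cong\m'$ in $\Mod(\He)$, we have $\Omega_c\neq\Omega_\chi$ for every $c$. Lemma \ref{lem:connected} now puts us in the $C_3$ case. There $\Omega^0=\Omega_c\neq\Omega_\chi=\Omega^1$, and (E1)--(E3) hold.

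Suppose now that $\chi$ is special at a component $S_1$ of rank two. Lemma \ref{lem:offdiag} gives (E1). The group $\Omega^0$ fixes $K$, and $V$ and $V'$ are one-dimensional, so (F3) gives (E3). If $\Omega^1\neq\Omega^0$, then $S_1$ has type $A_2$ or $C_2$. In type $C_2$ the edge $K$ contains the middle node, so $J$ and $J'$ agree there by (F1). Thus (E2) holds.

It remains to exclude $\Omega^1=\Omega^0$. In that case $\chi$ is the only character in its orbit with the given set $J\setminus S_1$, and the same holds for $\chi'$. By Lemma \ref{lem:offdiag}, we get $f_{K'}^{\chi,\psi'}=0$ for $\psi'\neq\chi'$, and $f_{K'}^{\psi,\chi'}=0$ for $\psi\neq\chi$. Since every $f_{K'}$ is bijective, it follows that $\U_\chi=\U_{\chi'}$. If $J$ and $J'$ differed in a single node $u$, an edge at $u$ would be an obstruction for exactly one of the two characters. Hence $\chi=\chi'$. As $\Omega_\chi=\Omega^0$, (E3) gives $\m\cong\m'$ in $\Mod(\He)$, a contradiction.
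\end{proof}

\section{Arbitrary simple modules}

\subsection{Proofs of the main results}

\begin{lem}\label{lem:Gamma}
Suppose that $P(\n)=G$ and that $e(\n)$ contains a character $\chi=(J,\xi)$ with no obstruction. Then the $p$-primary torsion subgroup of $\Omega_\chi$ is isomorphic to $\Gamma(\Pi_\n)$.
\end{lem}

\begin{proof}
We have $S_\xi=S$, so $\Omega$ fixes $\xi$ by Lemma \ref{lem:abelian}. Every component of $S_M$ has type $A_1$, and $J$ consists of one node from each of them. Hence $\Omega_\chi$ is the image in $X_*/\Z\Pi^\vee$ of
\[
\{\lambda\in X_*\mid\langle\alpha,\lambda\rangle\in2\Z\text{ for all }\alpha\in\Pi_M\}=\Z\Pi_M^\vee\oplus(X_*\cap\Pi_M^\perp).
\]
So $\Omega_\chi\cong(X_*\cap\Pi_M^\perp)/\Z\Pi_\n^\vee$, whose torsion subgroup is $(X_*\cap\Q\Pi_\n^\vee)/\Z\Pi_\n^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We may assume that $P(\n)=G$, and then that $Q=G$ by Proposition \ref{prop:reduce}(iii). Let $\chi$ be a character contained in $e(\n)$. By Corollary \ref{cor:zero} and Lemma \ref{lem:Gamma}, $e(\n)$ has finite projective dimension if and only if $\chi$ has no obstruction and $\Gamma(\Pi_\n)=0$. Applying this to $M$ in place of $G$ and using (P3), we see that $\chi$ has no obstruction exactly when $\n$ has finite projective dimension.
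\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:sameL}, (P1) and full faithfulness, we may assume that $P(\n)=P(\n')=G$. Note that $\Gamma(\Pi_\n)$ is a finite subgroup of $(\Q/\Z)^{\Pi_\n}$, and that the kernel of its $\alpha$-coordinate is $\Gamma(\Pi_\n\setminus\{\alpha\})$. So $\Gamma(\Pi_\n)$ is cyclic as soon as one of these kernels vanishes.

Suppose that $\m\cong\m'$ in $\Ho(\He)$. By Proposition \ref{prop:reduce}, the objects $e(\n)$ and $e(\n')$ are non-zero and
\begin{equation}\label{eq:shift}
\Sigma^{r(Q)}e(\n)\cong\Sigma^{r(Q')}e(\n').
\end{equation}
Assume that $Q=Q'$. Then $e(\n)$ and $e(\n')$ are isomorphic in $\Ho(\He)$. They are not isomorphic as modules, because the triples $(P,\n,Q)$ and $(P',\n',Q)$ are distinct. By Theorem \ref{thm:basic} they form an exceptional pair. By (E1) their characters are supersingular on the same components, so $P=P'$. This is case (a).

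Assume that $Q\neq Q'$, say with $\alpha\in\Pi_Q\setminus\Pi_{Q'}$. By (P2), the functor $\Rc_{L_\alpha}$ kills $\m$ and sends $\m'$ to $I_{L_\alpha}(P',\n',Q')$. So the latter has finite projective dimension. By Theorem \ref{thm:zero} for $L_\alpha$, the module $\n'$ has finite projective dimension and $\Gamma(\Pi_{\n'}\setminus\{\alpha\})=0$. By Theorem \ref{thm:zero} for $G$, we have $\Gamma(\Pi_{\n'})\neq0$. Lemma \ref{lem:Gamma} now allows us to apply Proposition \ref{prop:wild} to \eqref{eq:shift}. We get $e(\n)\cong e(\n')$ as modules, so $P=P'$ and $\n\cong\n'$. The same use of $\Rc_{L_\alpha}$ gives $\Gamma(\Pi_\n\setminus\{\alpha\})=0$ for every $\alpha\in D$, so $\Gamma(\Pi_\n)$ is cyclic. Finally $r(Q)-r(Q')\equiv|D|\pmod2$, and Lemma \ref{lem:period} applied to \eqref{eq:shift} gives the last condition of (b).

Conversely, in case (a) we have $\m\cong\m'$ by Propositions \ref{prop:exceptional} and \ref{prop:reduce}(ii). In case (b), the set $D$ is non-empty, and $\Gamma(\Pi_\n)$ is cyclic and non-trivial. For $\alpha\in D$, the middle term of every sequence \eqref{eq:ses} vanishes in $\Ho(\He)$, by Theorem \ref{thm:zero} for $L_\alpha$. Removing the roots of $D$ one at a time gives
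\[
\Sigma^{|\Pi_Q\setminus\Pi_{Q'}|}\m\cong I(P,\n,Q\cap Q')\cong\Sigma^{|\Pi_{Q'}\setminus\Pi_Q|}\m'.
\]
Thus $\m'\cong\Sigma^j\m$ with $j\equiv|D|\pmod2$. Lemma \ref{lem:period} gives $\Sigma^je(\n)\cong e(\n)$, and Proposition \ref{prop:reduce}(ii) gives $\Sigma^j\m\cong\m$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G=\mathrm{GSp}_4$, with diagram $s_0,s_1,s_2$ in this order. The group $\Omega\cong\Z$ is generated by an element reversing the diagram, and we choose a lift $\omega\in\tO$ of it. Take $\xi=1$ and $\mu\in k^\times$. Consider the characters of $\He$ with $J=\{s_0,s_2\}$ and $\omega\mapsto\pm\mu$, and the two-dimensional simple module with $J=\{s_0\}$ on which $\omega^2$ acts by $\mu^2$. These supersingular modules are all isomorphic and non-zero in $\Ho(\He)$. For $G=\mathrm{SO}_5$ the same holds with $\mu=1$ when $p\neq2$. When $p=2$, the character and the two-dimensional module of $\mathrm{SO}_5$ stay distinct, because (E4) fails.

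For $G=\mathrm{GSp}_6$ and $p\neq2$, the two characters with $\xi=1$, $J=\{s_1,s_2\}$ and $\omega\mapsto\pm\mu$ become isomorphic in the same way.
\end{ex}

\begin{ex}
Let $G=\mathrm{PGL}_p$, let $B$ be the Borel subgroup, and let $\n$ be the trivial character of $\He_T$. Then $\Pi_\n=\Pi$ and $\Gamma(\Pi)\cong\Z/p\Z$, while $\Gamma(\Theta)=0$ for every $\Theta\subsetneq\Pi$. So all $2^{p-1}$ generalised Steinberg modules $I(B,\n,Q)$ are non-zero in $\Ho(\He)$. For odd $p$ they form exactly two isomorphism classes, according to the parity of $|\Pi_Q|$. For $p=2$ they form one.
\end{ex}

\subsection{Two complements}
Suppose that $\Phi$ is irreducible and $p\nmid|\Omega_\tor|$. Part of \cite[Theorem 1(ii)]{Dup} says that a module of finite length which is killed, on homotopy categories, by $\Rc_{M'}$ for all proper $M'$ is isomorphic in $\Ho(\He)$ to its largest supersingular submodule. Both hypotheses are needed.

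\begin{prop}
Suppose that $p$ divides $|\Omega_\tor|$, or that $\Phi$ is reducible and $q>3$. Then some non-supersingular simple module is non-zero in $\Ho(\He)$ and is killed by $\Rc_{M'}$ for all proper $M'$.
\end{prop}

\begin{proof}
By (P2), it suffices to find $\n$ with $P\neq G=P(\n)$ and $e(\n)$ of infinite projective dimension. In the first case, take the trivial character of $\He_T$ and apply Theorem \ref{thm:zero}.

In the second case, let $\Phi_M$ be an irreducible component of $\Phi$. Choose $\alpha\in\Pi_M$ and a character $\eta$ of $\Fq^\times$ with $\eta^2\neq1$, and put $\xi=\eta\circ\alpha$. Then $(\emptyset,\xi)$ is supersingular for $M$ and has an obstruction. Let $\n$ be a simple module containing it. For $\beta\in\Pi\setminus\Pi_M$ we have $\xi\circ\beta^\vee=1$. If $\varpi$ is a uniformiser, the elements $\beta^\vee(\varpi)$ are central in $\He_M$ and linearly independent in $\Omega_M$. After twisting $\n$ by a character of $\Omega_M$, they act trivially. Then $P(\n)=G$, and Corollary \ref{cor:zero} applies.
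\end{proof}

In \cite[Remark 5.18]{Dup} it is suggested that the restriction functor $\Ho(\Hea)\to\prod_F\Ho(\He_F)$ might always be faithful, as it is in semisimple rank one.

\begin{prop}
This functor is not faithful for $G=\mathrm{SL}_3$ and $q>3$.
\end{prop}

\begin{proof}
Here $\He=\Hea$. Take $\xi$ equal to $\eta$ on both simple coroots, where $\eta^2\neq1$. Then $S_\xi=\emptyset$, so $\chi=(\emptyset,\xi)$ is non-projective on every face other than $C$. Write $C_i=C_i(\chi)$. As $C_2$ is projective, Lemma \ref{lem:res} gives a triangle $C_1\to C_0\to\chi\to\Sigma C_1$, and hence an exact sequence
\[
[C_0,\chi]\to[C_1,\chi]\to[\Sigma^{-1}\chi,\chi]\to[\Sigma^{-1}C_0,\chi].
\]
By adjunction, the first map is the cellular coboundary $k^3\to k^3$ of the boundary of a triangle, so its cokernel is $k$. Again by adjunction, the last map is restriction to the three vertices. Thus some non-zero morphism $\Sigma^{-1}\chi\to\chi$ vanishes on every vertex, and therefore on every face.
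\end{proof}

\end{document}
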